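\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}

\title{{\bf Vertex tensor categories for superconformal algebras
and complex multiplication}}
\author{Claude}
\date{Autonomous unpublished manuscript}

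\begin{document}
\maketitle

\begin{abstract}
We prove that a Hodge structure on the Ramond ground states of a
rational $N=(2,2)$ superconformal field theory of Calabi-Yau type has
complex multiplication whenever it satisfies charge quantization. For
threefolds we compute the CM field from the vertex tensor category.
Under the standard dictionary between D-brane charges and cohomology,
it follows that the Gukov-Vafa criterion for the rationality of the
sigma model of a Calabi-Yau threefold is necessary but not sufficient.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Rational conformal field theories are built from finitely many modules
for a vertex operator algebra and the intertwining operators among
them. For the superconformal minimal models, the required vertex tensor
categories were constructed by Huang and Milas \cite{HM1}, \cite{HM2},
with mirror symmetry and D-branes among their motivations. The
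algebraic side of the subject is now well developed. The tensor
categories are modular \cite{H}, and they give rise to full theories
with boundary conditions and defects \cite{FRS}, \cite{FFRS}. Much less
is known about which Calabi-Yau manifolds can be reached in this way, or
about what the tensor category says about the manifold.

Gukov and Vafa \cite{GV} (see also \cite{Mo}, \cite{W}) conjectured
that the sigma model of a Calabi-Yau manifold is rational if and only if
the manifold and its mirror have complex multiplication (CM) by the same
field. This is true for elliptic curves. Higher-dimensional tori were
studied by Chen \cite{Ch}, who found that the literal statement fails
for them, and by Kidambi, Okada and Watari \cite{KOW1}, \cite{KOW2}.
Jockers, Kuusela and Sarve \cite{JKS} obtained CM Hodge structures from
rational theories in which, among other assumptions, suitable Cardy
states generate the charge space. Angius, Giaccari and Volpato
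\cite{AGV} and Angius and Volpato \cite{AV} used the action of
topological defects on D-brane charges to constrain quantum dimensions
and to study Hodge loci and complex multiplication. The difficulty in
general is that one sector of a rational theory may contain many ground
states. Cardy states see only one combination of them, and the defects
preserving the chiral algebras act on all of them by the same scalar.

In this paper we treat an arbitrary unitary rational $N=(2,2)$ theory of
Calabi-Yau type with central charge $3d$. The two chiral algebras need
not be isomorphic, and the D-branes need not preserve them. Let $\D$ be
the modular tensor category of the theory. We prove that every Hodge
structure on the ground states which satisfies charge quantization has
CM. This applies to all its irreducible constituents, a point left open
in \cite{KOW1}. The transcendental parts on the two sides of mirror
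symmetry are isomorphic. If there are no holomorphic $p$-forms for
$0<p<d$, the maximal real subfield of their CM field $K$ is the field
$k$ generated by the quantum dimensions of $\D$, and for odd $d$
\begin{equation}\label{intro}
K=k\bigl(\sqrt{-\dim\D}\,\bigr).
\end{equation}
Since $k$ is an abelian number field, this is a necessary condition
which the conjecture does not contain. We exhibit CM threefolds which
violate it.

The main idea is to use two copies of the theory. Rationality provides a
topological defect which exchanges the left-movers of the two copies and
leaves the right-movers in place. On D-brane charges the left and right
$U(1)$ charges determine each other. The Hodge grading can therefore be
moved freely among the four arguments of a matrix element of this
defect. Since the matrix elements are rational, the same holds for all
Galois conjugates of the grading, and this forces the conjugates to
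commute. The last step is the classical argument that the center of a
form of degree at least three is commutative \cite{Ha}.

Our theorems concern vertex operator superalgebras and Hodge structures.
Charge quantization is a hypothesis in them, given by the explicit
conditions (\ref{Q1}) and (\ref{Q2}), which are special cases of Cardy's
condition. To read the theorems as statements about sigma models, one
needs the usual physical dictionary: D-branes satisfy Cardy's condition,
also in the presence of defects, and their charges span the rational
cohomology. We neither construct sigma models nor prove this dictionary.
It is built into Definition \ref{target}.

Section 1 attaches a modular tensor category to an $N=2$ vertex operator
superalgebra of Calabi-Yau type. Section 2 introduces rational theories,
their defect operators and their charge structures. The theorems on
complex multiplication are proved in Section 3 and applied to threefolds
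in Section 4. The appendix (Section 5) works out the elliptic curve and
checks (\ref{intro}) on the quintic.

\section{$N=2$ vertex operator superalgebras of Calabi-Yau type}

We begin with the class of chiral algebras to be considered and with the
facts about their modules that will be needed. This material is
essentially known.

Let $V=V_{\bar 0}\oplus V_{\bar 1}$ be a vertex operator superalgebra
whose even and odd parts have weights in $\Z$ and $\Z+1/2$. An {\it
$N=2$ structure} of central charge $3d$ consists of elements $J$ and
$G^{\pm}$ of weights $1$ and $3/2$ whose modes, together with the
$L(n)$, satisfy the $N=2$ Neveu-Schwarz relations. In particular
$[J(m),J(n)]=d\,m\,\delta_{m+n,0}$. Modules are ordinary untwisted
modules, and we do not distinguish a module from its parity reversal.

The {\it spectral flow} $\sigma^{\theta}M$ of a module $M$ is the
(possibly twisted) module defined on the same space by Li's operator
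$\Delta(\theta J,x)$ \cite{Li}. On it, $L(0)$ and $J(0)$ act as
\begin{equation}\label{flow}
L(0)+\theta J(0)+\theta^{2}d/2\quad\mbox{and}\quad J(0)+\theta d.
\end{equation}

\begin{defn}
{\rm Let $d$ be a positive integer. A simple vertex operator
superalgebra $V$ with an $N=2$ structure of central charge $3d$ is of
{\it Calabi-Yau type} of dimension $d$ if the following hold:
\begin{enumerate}
\item $V_{\bar 0}$ is rational, $C_{2}$-cofinite, self-contragredient
and of CFT type.
\item $V$ and its irreducible modules are unitary, with
$J(n)^{\dagger}=J(-n)$.
\item $J(0)$ has even integral eigenvalues on $V_{\bar 0}$ and odd ones
on $V_{\bar 1}$.
\item $\sigma^{1}V\cong V$.
\end{enumerate}}
\end{defn}

The last two conditions are the usual algebraic form of the triviality
of the canonical bundle \cite{G}, \cite{LVW}. By \cite{H}, the
$V_{\bar 0}$-modules form a modular tensor category. Let $\D(V)$ be the
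full subcategory of modules which have trivial monodromy with
$V_{\bar 1}$ and on which $e^{\pi\ii J(0)}=1$. The next result is a
categorical form of Gepner's bosonic map \cite{G}.

\begin{prop}\label{modular}
The category $\D(V)$ is modular. On an irreducible $V$-module $J(0)$ has
integral eigenvalues, and taking the part of even charge is a bijection
from the irreducible $V$-modules to the simple objects of $\D(V)$.
\end{prop}
\pf
Put $\psi=V_{\bar 1}$. It is a simple current of order two with twist
$-1$. The irreducible $V$-modules are the sums
$X\oplus(\psi\boxtimes X)$ with $X$ an irreducible $V_{\bar 0}$-module
having trivial monodromy with $\psi$ (see \cite{CKM}; here
$\psi\boxtimes X\not\cong X$ because the charges differ by odd
integers).

Since $J(0)/2$ is integral on $V_{\bar 0}$, the module
$s=\sigma^{1/2}V_{\bar 0}$ is a simple current and
$s\boxtimes X\cong\sigma^{1/2}X$ \cite{Li}. Comparing twists by means of
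(\ref{flow}), we see that the monodromy of $s$ with an irreducible $X$
is the scalar $e^{\pi\ii J(0)}|_{X}$. Also
$s\boxtimes s\cong\sigma^{1}V_{\bar 0}$ is $V_{\bar 0}$ or $\psi$. So
$V_{\bar 0}$, $\psi$, $s$, $s\boxtimes\psi$ span a tensor subcategory.
It is modular, because $\psi$ has monodromy $-1$ with both $s$ and
$s\boxtimes\psi$. Its centralizer is $\D(V)$, and the centralizer of a
modular subcategory of a modular category is modular \cite{Mu}.

If $X$ has trivial monodromy with $\psi$, it has trivial monodromy with
$s\boxtimes s$, so its charges are integers. Exactly one of $X$ and
$\psi\boxtimes X$ then has even charges.
\epfv

We write $i,j,x$ for simple objects of $\D=\D(V)$, $0$ for the unit and
$M_{i}$ for the $V$-module corresponding to $i$. Let $S$ be the unitary
$S$-matrix of $\D$, with $S_{00}=(\dim\D)^{-1/2}$, and put
$$\gamma_{i}(x)=S_{xi}/S_{0i},\qquad d_{x}=\gamma_{0}(x).$$
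The $\gamma_{i}$ are the distinct characters of the fusion ring. Thus
each field automorphism $\tau\in\Aut(\C)$ defines a permutation of the
simple objects by $\tau\circ\gamma_{i}=\gamma_{\tau(i)}$. The field
$k_{i}$ generated by the values of $\gamma_{i}$ is abelian over $\Q$
\cite{dBG}, \cite{CG}, and $\tau(i)=i$ if and only if $\tau$ fixes
$k_{i}$. The {\it field of quantum dimensions} $k=k_{0}$ is real and
contains $\dim\D=\sum_{x}d_{x}^{2}$. We also have
\begin{equation}\label{orth}
\sum_{x}d_{x}\gamma_{i}(x)=\delta_{i0}\dim\D .
\end{equation}

The space of {\it chiral primary vectors} of charge $p$ in $M_{i}$ is
$$M_{i}^{p}=\{m\in M_{i}\mid J(0)m=pm,\ L(0)m=(p/2)m\}.$$
By (\ref{flow}), these are the vectors of weight $d/8=c/24$ in
$\sigma^{-1/2}M_{i}$, that is, the Ramond ground states.

\begin{lemma}[\cite{LVW}]\label{chiral}
We have $M_{i}^{p}=0$ unless $0\le p\le d$. The spaces $M_{i}^{0}$ and
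$M_{i}^{d}$ vanish for $i\ne 0$ and are one-dimensional for $i=0$.
\end{lemma}
\pf
A vector in $M_{i}^{p}$ has weight $p/2$ in $M_{i}$ and weight $(d-p)/2$
in $\sigma^{-1}M_{i}$. In a unitary module the weights are nonnegative,
and a vector of weight $0$ is annihilated by $L(-1)$. If it is nonzero,
it generates a copy of $V$. Finally, $\sigma^{-1}M_{i}\cong V$ if and
only if $M_{i}\cong V$.
\epfv

\section{Rational theories, defects and charge structures}

In this section we define the objects to which our theorems apply, and
we explain where the quantization conditions come from.

\begin{defn}
{\rm A {\it rational theory} of dimension $d$ consists of two algebras
$V_{L}$, $V_{R}$ of Calabi-Yau type of dimension $d$ and a ribbon
equivalence $\varphi:\D=\D(V_{L})\to\D(V_{R})$. Its Neveu-Schwarz state
space is
$$\F=\bigoplus_{i}M_{i}\otimes N_{i},$$
where $M_{i}$ is the $V_{L}$-module corresponding to $i$ and $N_{i}$ is
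the $V_{R}$-module corresponding to the dual of $\varphi(i)$.}
\end{defn}

This is the form that a rational theory takes when it is written in
terms of its full chiral algebras \cite{MS}. We identify its
Ramond-Ramond ground states with the finite-dimensional space
$$H=\bigoplus_{p,q=0}^{d}H^{p,q},\qquad
H^{p,q}=\bigoplus_{i}M_{i}^{p}\otimes N_{i}^{q}.$$
It carries the orthogonal sum $\langle\ ,\ \rangle$ of the product inner
products, taken conjugate-linear in the first argument. Let $J^{L}$,
$J^{R}$ and $C$ act on $H^{p,q}$ by $p$, $q$ and $\ii^{d-2p}$. Put
$$H^{+}=\bigoplus_{p}H^{p,p},\qquad H^{-}=\bigoplus_{p}H^{p,d-p}.$$
The charges of the two types of supersymmetric D-branes lie in these two
spaces, and mirror symmetry interchanges them. We call the theory {\it
strict} if $H^{p,0}=H^{0,p}=0$ for $0<p<d$.

Let $e_{i}$ be the projection of $H$ to its $i$-th summand. Define
$P_{i}\in\End(H\otimes H)$ to be zero outside $e_{i}H\otimes e_{i}H$ and
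by
\begin{equation}\label{P}
P_{i}\bigl((m\otimes n)\otimes(m'\otimes n')\bigr)
=(-1)^{pp'+pq+p'q}\,(m'\otimes n)\otimes(m\otimes n')
\end{equation}
for $m\in M_{i}^{p}$, $m'\in M_{i}^{p'}$, $n\in N_{i}^{q}$ and
$n'\in N_{i}^{q'}$. The sign is the Koszul sign. It equals $(-1)^{p}$
when $p=p'$. Given complex numbers $\omega_{i}$ of absolute value $1$,
put
\begin{equation}\label{LD}
L_{x}=\sum_{i}\gamma_{i}(x)\,e_{i},\qquad
D_{x}=\sum_{i}\gamma_{i}(x)\,\frac{\omega_{i}}{S_{0i}}\,P_{i}.
\end{equation}

\begin{defn}\label{charge}
{\rm A {\it charge structure} is a $\Q$-subspace $\Lambda$ of $H^{+}$ or
of $H^{-}$ with the following properties:
\begin{enumerate}
\item The map $\Lambda\otimes\C\to H$ is injective, and its image $W$ is
the sum of the spaces $W^{p}=W\cap\ker(J^{L}-p)$.
\item Complex conjugation with respect to $\Lambda$ maps $W^{p}$ to
$W^{d-p}$.
\item For all $\alpha,\beta\in\Lambda$ and all $x$,
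\begin{equation}\label{Q1}
\langle\alpha,CL_{x}\beta\rangle\in\Q .
\end{equation}
\end{enumerate}
Two charge structures $\Lambda$, $\Lambda'$ are {\it compatible} if, for
some choice of the $\omega_{i}$,
\begin{equation}\label{Q2}
\langle\alpha\otimes\alpha',(C\otimes C)D_{x}(\beta\otimes\beta')
\rangle\in\Q
\end{equation}
for all $\alpha,\beta\in\Lambda$, $\alpha',\beta'\in\Lambda'$ and all
$x$. A charge structure is {\it quantized} if it is compatible with
itself.}
\end{defn}

The first two properties say that $\Lambda$ is a rational Hodge
structure of weight $d$, with $W^{p}$ of type $(d-p,p)$. The two remarks
which follow show why (\ref{Q1}) and (\ref{Q2}) are required of D-brane
charges. They are not used in any proof.

\begin{rema}\label{defects}
{\rm The operators (\ref{LD}) are those of topological defects. In the
construction of \cite{FRS}, \cite{FFRS}, full theories correspond to
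Frobenius algebras in the modular category and topological interfaces to
bimodules. Fusion of interfaces gives composition of their operators,
and in a unitary theory duals give adjoints. Our theory corresponds to
the unit algebra in $\D$, and the object $x$ gives the Verlinde line
$L_{x}$ \cite{PZ}.

Now take $\F\otimes\F$ and interchange the names of the two copies of
$V_{L}$. This changes neither the theory nor its total $N=2$ generators.
With the new names, the theory is the transposition modular invariant of
$\D\boxtimes\D$, given by the algebra $A=\bigoplus_{x}x^{*}\boxtimes x$
of \cite{BFRS}. The regular $A$-module is an interface between the two
descriptions, and hence a defect in $\F\otimes\F$. Its operator $D$
commutes with $V_{R}\otimes V_{R}$ and interchanges the two copies of
$V_{L}$. By Schur's lemma, $D=\sum_{i}c_{i}P_{i}$. Fusion with the dual
interface gives the object $A$, so
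$$D^{\dagger}D=\sum_{x}L_{x^{*}}\otimes L_{x}
=\sum_{i}S_{0i}^{-2}\,e_{i}\otimes e_{i}.$$
Thus $c_{i}=\omega_{i}/S_{0i}$ with $|\omega_{i}|=1$, and
$D_{x}=D(L_{x}\otimes 1)$. After folding, these defects are permutation
branes in the sense of \cite{Re}. Since $\D$ centralizes the spectral
flow, they act in the Ramond sector by formulas of the same form. We
allow arbitrary phases so that no sign convention matters.}
\end{rema}

\begin{rema}\label{cardy}
{\rm Consider a cylinder with a supersymmetric boundary condition at
each end and, between them, a defect commuting with the supercurrents.
Cardy's condition \cite{C} says that the Ramond-Ramond amplitude with
the left fermion parity inserted is the supertrace of
$\tilde q^{L(0)-c/24}$ over a module for the $N=1$ Ramond algebra. Since
$G(0)^{2}=L(0)-c/24$, this supertrace is an integer. For a long cylinder
only the ground states contribute, and the left fermion parity acts on
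them as $C$ (cf.\ \cite{BDLR}). For the defects $L_{x}$ this gives
(\ref{Q1}). For the defects $D_{x}$ and products of boundary conditions
it gives (\ref{Q2}). For tori, the integrality of the action of
topological defects on D-brane charges is worked out in \cite{BBR}.}
\end{rema}

For an operator $A$ on $H$, or on $H\otimes H$, we write $\widehat A$
for its restriction to $W$, or to $W\otimes W'$, followed by the
orthogonal projection to that space. Define a bilinear form on $W$ by
$I(a,b)=\langle\bar a,Cb\rangle$. Then
\begin{equation}\label{polar}
I(W^{p},W^{p'})=0\ \mbox{ if }p+p'\ne d,\qquad
I(\bar a,a)\ne 0\ \mbox{ if }0\ne a\in W^{p}.
\end{equation}

\begin{lemma}\label{rational}
For a charge structure $\Lambda$, the form $I$ is nondegenerate and
rational on $\Lambda$, and the $\widehat L_{x}$ preserve $\Lambda$. If
$\Lambda$ and $\Lambda'$ are compatible, the $\widehat D_{x}$ preserve
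$\Lambda\otimes\Lambda'$.
\end{lemma}
\pf
Nondegeneracy follows from (\ref{polar}), and rationality is (\ref{Q1})
for $x=0$. As $C$ is unitary and preserves $W$, the number in (\ref{Q1})
is $I(\alpha,\widehat L_{x}\beta)$. A vector of $W$ which pairs
rationally with $\Lambda$ lies in $\Lambda$. The same argument applies
to (\ref{Q2}) and the product form on $W\otimes W'$.
\epfv

\section{The exchange relation and complex multiplication}

This section contains the proofs of our results on charge structures. We
first put the notion of complex multiplication in a convenient form.

Let $\Lambda$ be a rational Hodge structure of weight $d$ with
$W=\Lambda\otimes\C=\bigoplus_{p=0}^{d}W^{p}$, and let $J$ act on
$W^{p}$ by $p$. Recall that $\Lambda$ has {\it complex multiplication}
if its Mumford-Tate group is a torus. The group $\Aut(\C)$ acts
semilinearly on $W$, and on operators by ${}^{\tau}\!A=\tau A\tau^{-1}$.
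The unital algebra generated by all the ${}^{\tau}\!J$ is stable under
$\Aut(\C)$. It is therefore $R\otimes\C$ for a $\Q$-subalgebra
$R=R(\Lambda)$ of $\End\Lambda$. A rational subspace or map which is
compatible with $J$ is compatible with its conjugates. So Hodge
substructures and the morphisms among them are exactly $R$-submodules
and $R$-linear maps. We extend characters $R\to\C$ linearly to
$R\otimes\C$.

\begin{lemma}\label{hodge}
Suppose that the operators ${}^{\tau}\!J$ commute with each other.
\begin{enumerate}
\item The Hodge structure $\Lambda$ has complex multiplication. An
irreducible constituent is determined up to isomorphism by any character
$\chi$ of $R$ occurring in it, and its endomorphism field is $\chi(R)$.
\item Let $W^{0}=\C u$ be one-dimensional, let $\chi$ be the character
of $u$, and put $K=\chi(R)\subset\C$. There is a unique irreducible
substructure $T$ with $u\in T\otimes\C$. It has dimension $[K:\Q]$, and
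$\tau$ preserves $\C u$ if and only if it fixes $K$.
\item If moreover $\Lambda$ has a rational bilinear form $I$ satisfying
(\ref{polar}), then $K$ is a CM field.
\end{enumerate}
\end{lemma}
\pf
The algebra $R\otimes\C$ is generated by commuting diagonalizable
operators, so $R$ is a product of number fields. The $\Q$-torus of units
of $R$ contains the cocharacters $t^{J}$ and $t^{d-J}$, and hence the
Mumford-Tate group. The simple $R$-modules are the factors of $R$. This
proves Conclusion 1.

Every vector with character $\chi$ lies in $\ker J=\C u$. So the simple
module belonging to $\chi$ occurs exactly once. Since $\tau(u)$ has
character $\tau\circ\chi$ on $R$, Conclusion 2 follows.

The adjoint of $J$ with respect to $I$ is $d-J$, so $R$ is stable under
the adjoint $r\mapsto r^{*}$. If $a$ is an eigenvector with character
$\eta$, then $I(\bar a,ra)=I(r^{*}\bar a,a)$ and (\ref{polar}) give
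$\eta(r^{*})=\overline{\eta(r)}$ for $r\in R$. Taking
$\eta=\tau\circ\chi$, we see that complex conjugation preserves $K$ and
commutes with all its embeddings. It is not the identity on $K$, because
it moves $W^{0}$.
\epfv

We call $T$ the {\it transcendental part} of $\Lambda$ and $K$ its {\it
CM field}. Thus $K$ is the field of definition of the line $W^{0}$.

From now on we fix a rational theory and put $P=\sum_{i}P_{i}$. On a
charge structure, $J$ is the restriction of $J^{L}$. The following {\it
exchange relation} is the main tool.

\begin{lemma}\label{exchange}
Let $\Lambda$ and $\Lambda'$ be compatible charge structures. For every
$\tau\in\Aut(\C)$ we have, on $W\otimes W'$,
\begin{equation}\label{ex}
\widehat P({}^{\tau}\!J\otimes 1)=\widehat P(1\otimes{}^{\tau}\!J)
=({}^{\tau}\!J\otimes 1)\widehat P=(1\otimes{}^{\tau}\!J)\widehat P .
\end{equation}
\end{lemma}
\pf
By (\ref{P}), each $P_{i}$ commutes with $J^{R}\otimes 1$ and
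$1\otimes J^{R}$ and satisfies
$P_{i}(J^{L}\otimes 1)=(1\otimes J^{L})P_{i}$. These four charge
operators are self-adjoint and preserve $W\otimes W'$. They commute with
the orthogonal projection, so $\widehat P_{i}$ satisfies the same
relations. On each of $W$ and $W'$ we have either $J=J^{R}$ or
$J=d-J^{R}$. Hence $\widehat P_{i}$ also commutes with $J\otimes 1$ and
$1\otimes J$. This gives (\ref{ex}) for $\tau=1$, with $\widehat P_{i}$
in place of $\widehat P$.

The same equalities then hold for the $\widehat D_{x}$. By Lemma
\ref{rational}, ${}^{\tau}\!\widehat D_{x}=\widehat D_{x}$. Conjugating
by $\tau$, we obtain (\ref{ex}) for every $\tau$, with $\widehat D_{x}$
in place of $\widehat P$. Finally, $\widehat P$ is a complex linear
combination of the $\widehat D_{x}$, because the matrix
$(\gamma_{i}(x))$ is invertible.
\epfv

\begin{thm}\label{cm}
Every quantized charge structure of a rational theory has complex
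multiplication.
\end{thm}
\pf
We first show that
$$Z=\{a\in W\mid\widehat P(a\otimes b)=0\mbox{ for all }b\in W\}$$
is zero. It is stable under $J$, since
$\widehat P(Ja\otimes b)=\widehat P(a\otimes Jb)$. So it suffices to
consider $a\in Z\cap W^{p}$. Let $q$ be $p$ or $d-p$, according as
$\Lambda$ lies in $H^{+}$ or $H^{-}$. Take a singular value
decomposition of each component,
\begin{equation}\label{svd}
e_{i}a=\sum_{l}s_{il}\,m_{il}\otimes n_{il},
\end{equation}
with $s_{il}>0$ and with orthonormal vectors $m_{il}\in M_{i}^{p}$ and
$n_{il}\in N_{i}^{q}$. By (\ref{P}),
$$0=\langle a\otimes a,\widehat P(a\otimes a)\rangle
=\sum_{i}\langle e_{i}a\otimes e_{i}a,P_{i}(e_{i}a\otimes e_{i}a)\rangle
=(-1)^{p}\sum_{i,l}s_{il}^{4}.$$
Hence $a=0$.

Let $y$ and $z$ be two conjugates of $J$. Using (\ref{ex}) repeatedly,
we get
\begin{align*}
\widehat P(yz\otimes 1)
&=(1\otimes y)\widehat P(z\otimes 1)
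=(1\otimes y)(z\otimes 1)\widehat P\\
&=(z\otimes 1)(1\otimes y)\widehat P
=(z\otimes 1)\widehat P(y\otimes 1)
=\widehat P(zy\otimes 1).
\end{align*}
So the image of $yz-zy$ lies in $Z=0$, and Lemma \ref{hodge} applies.
\epfv

Suppose that a quantized charge structure has $W^{0}\ne 0$. By Lemma
\ref{chiral}, $W^{0}$ is spanned by a vector $u=\one\otimes n$ of
$e_{0}H$, and $W^{d}=\C\bar u$ is spanned by a pure tensor of $e_{0}H$.
So $T$ and $K$ are defined. We now determine $K$. The inclusion
$k\subset K$ uses only the Verlinde lines and is in the spirit of
\cite{AGV} and \cite{AV}.

\begin{thm}\label{field}
Let $\Lambda$ be a quantized charge structure of a strict rational
theory, with $W^{0}\ne 0$. Then the maximal real subfield of $K$ is the
field $k$ of quantum dimensions. If $d$ is odd, then
$K=k(\sqrt{-\dim\D})$. If $d$ is even, then $\dim\D$ is a square in $k$.
\end{thm}
\pf
The operators $\widehat L_{x}=\sum_{i}\gamma_{i}(x)\widehat e_{i}$ are
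fixed by $\Aut(\C)$, and $(\gamma_{i}(x))$ is invertible. Therefore
\begin{equation}\label{galois}
{}^{\tau}\widehat e_{i}=\widehat e_{\tau(i)}.
\end{equation}
By strictness, $\widehat e_{0}$ is the orthogonal projection to
$\C u\oplus\C\bar u$. Also $\widehat e_{i}u=0$ for $i\ne 0$.

If $\tau$ fixes $K$, it preserves $\C u$. Then
$\widehat e_{\tau(0)}u=u$ by (\ref{galois}), so $\tau(0)=0$ and $\tau$
fixes $k$. Thus $k\subset K$. If $\tau$ fixes $k$, then $\tau(u)$ lies
in the image of $\widehat e_{0}$. It is an eigenvector of $R$, hence of
$J$, so it lies in $\C u$ or in $\C\bar u$. The second case occurs for
complex conjugation. The orbit of the line $\C u$ under $\Aut(\C/k)$
therefore has two elements, which means that $[K:k]=2$. As $k$ is real
and $K$ is not, $k=K\cap\R$.

Next, (\ref{orth}) gives
$$B:=\frac{1}{\dim\D}\sum_{x}d_{x}\widehat D_{x}=\lambda\widehat P_{0},
\qquad\lambda=\omega_{0}\sqrt{\dim\D}.$$
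The operator $B$ is fixed by $\Aut(\C/k)$, and by (\ref{P})
$$B(u\otimes u)=\lambda\,u\otimes u,\qquad
B(\bar u\otimes\bar u)=(-1)^{d}\lambda\,\bar u\otimes\bar u .$$
Applying $\Aut(\C/K)$ to the first equation, we find that $\lambda\in K$.
Applying complex conjugation to it and comparing with the second, we
find that $\bar\lambda=(-1)^{d}\lambda$. Hence
$\lambda^{2}=(-1)^{d}\dim\D$. For even $d$, $\lambda$ is real and lies
in $k$. For odd $d$, it is not real and generates $K$ over $k$.
\epfv

\begin{thm}\label{mirror}
Let $\Lambda$ and $\Lambda'$ be compatible quantized charge structures
of a rational theory, with $W^{0}\ne 0$ and $W'^{0}\ne 0$. Then their
transcendental parts are isomorphic Hodge structures, and their CM
fields are equal.
\end{thm}
\pf
By Theorem \ref{cm} and its proof, $R=R(\Lambda\oplus\Lambda')$ is
commutative. Let $a\in W$ and $b\in W'$ be eigenvectors of $R$ with
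characters $\chi$ and $\chi'$. The first equality in (\ref{ex}) shows
that
\begin{equation}\label{match}
\widehat P(a\otimes b)\ne 0\quad\Longrightarrow\quad\chi=\chi',
\end{equation}
since the two characters then agree on every ${}^{\tau}\!J$. The vectors
$u$ and $u'$ spanning $W^{0}$ and $W'^{0}$ both have left factor $\one$,
so $\widehat P(u\otimes u')=u\otimes u'$. They have the same character,
and the result follows from Lemma \ref{hodge}.
\epfv

In dimension three the other constituents are also strongly restricted.

\begin{thm}\label{abelian}
Consider a strict rational theory of dimension $3$. Let $\Lambda$ and
$\Lambda'$ be compatible quantized charge structures, one spanning
$H^{+}$ and the other spanning $H^{-}$. If an irreducible constituent of
$\Lambda$ does not occur in $\Lambda'$, its endomorphism field is
abelian over $\Q$.
\end{thm}
\pf
Let $R=R(\Lambda\oplus\Lambda')$. The $e_{i}$ preserve $W$ and commute
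with $J$. By (\ref{galois}) they commute with $R$. Let $\chi$ be a
character of the given constituent. Choose $i$ and an eigenvector
$0\ne a\in e_{i}W$ with character $\chi$, say
$a\in M_{i}^{p}\otimes N_{i}^{q}$.

We claim that $J$ is a scalar on $e_{i}W$. The characters of $u$ and
$\bar u$ occur in $\Lambda'$ by Theorem \ref{mirror}, so $i\ne 0$. By
Lemma \ref{chiral}, only the charges $1$ and $2$ occur in $e_{i}H$.
Suppose that there is a unit vector $n\in N_{i}^{3-q}$. Write $a$ as in
(\ref{svd}) and put $b=m_{i1}\otimes n$. Then $b\in W'$ and
$$\langle a\otimes b,P(a\otimes b)\rangle=(-1)^{p}s_{i1}^{2}\ne 0 .$$
Decomposing $b$ into eigenvectors of $R$ and using (\ref{match}), we see
that $\chi$ occurs in $\Lambda'$, contrary to the hypothesis. So
$N_{i}^{3-q}=0$. Thus $J^{R}$, and with it $J$, is a scalar on $e_{i}W$.

The claim applies equally to $\tau^{-1}(a)\in e_{\tau^{-1}(i)}W$.
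Conjugating by $\tau$, we see that every ${}^{\tau}\!J$ is a scalar on
$e_{i}W$. So $\chi$ is the only character of $R$ on $e_{i}W$. If $\tau$
fixes $k_{i}$, it preserves $e_{i}W$, and hence $\tau\circ\chi=\chi$.
Thus $\chi(R)$ is contained in the abelian field $k_{i}$.
\epfv

\section{Calabi-Yau threefolds and the conjecture of Gukov and Vafa}

Here a {\it Calabi-Yau threefold} is a smooth complex projective
threefold $X$ with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$.
When $H^{3}(X,\Q)$ has complex multiplication, we write $T(X)$ and
$K(X)$ for its transcendental part and its CM field. In view of Remarks
\ref{defects} and \ref{cardy}, the next definition lists the parts of
the sigma model dictionary that we use.

\begin{defn}\label{target}
{\rm A rational theory of dimension $3$ has {\it target} $X$ if
$\dim H^{p,q}=h^{3-p,q}(X)$ and $H^{+}$ is spanned by a quantized charge
structure $\Lambda$ isomorphic to the Hodge structure $H^{3}(X,\Q)$. It
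has in addition the {\it mirror target} $X^{\vee}$ if $H^{-}$ is spanned
by a quantized charge structure which is compatible with $\Lambda$ and
isomorphic to $H^{3}(X^{\vee},\Q)$.}
\end{defn}

Such a theory is strict. Theorems \ref{cm}--\ref{abelian} therefore give
our main result on threefolds.

\begin{thm}\label{main}
Let a rational theory with modular category $\D$ have target $X$.
\begin{enumerate}
\item The whole Hodge structure $H^{3}(X,\Q)$ has complex
multiplication.
\item We have $K(X)=k(\sqrt{-\dim\D})$, where $k$ is the field of
quantum dimensions of $\D$. In particular, $K(X)\cap\R$ is abelian over
$\Q$.
\item If the theory has mirror target $X^{\vee}$, then
$H^{3}(X^{\vee},\Q)$ has complex multiplication,
$T(X)\cong T(X^{\vee})$ and $K(X)=K(X^{\vee})$. An irreducible Hodge
structure occurring in just one of $H^{3}(X,\Q)$ and
$H^{3}(X^{\vee},\Q)$ has complex multiplication by an abelian field.
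\end{enumerate}
\end{thm}

Conclusions 1 and 3 contain the necessity of the criterion of Gukov and
Vafa. Conclusion 2 can also be read as a restriction on the category.

\begin{cor}
For a rational theory with target $X$, the field $k$ and the class of
$\dim\D$ in $k^{\times}/(k^{\times})^{2}$ depend only on $X$, and
$[k:\Q]\le 1+h^{2,1}(X)$. If there is a mirror target, then also
$[k:\Q]\le 1+h^{1,1}(X)$.
\end{cor}
\pf
The first statement follows from Conclusion 2. The number $2[k:\Q]$ is
the dimension of $T(X)$. It is at most $\dim H^{+}=2+2h^{2,1}(X)$, and
by Conclusion 3 at most $\dim H^{-}=2+2h^{1,1}(X)$ when there is a
mirror target.
\epfv

For example, a rigid target forces all quantum dimensions to be
integers. For a quintic threefold and its mirror, they all lie in $\Q$
or in one real quadratic field.

We now show that complex multiplication is not enough. Let $Y$ be a K3
surface with a fixed-point-free involution $\iota$ and let $E$ be an
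elliptic curve. The {\it Enriques threefold}
$X=(Y\times E)/(\iota,-1)$ is a Calabi-Yau threefold, and
\begin{equation}\label{kunneth}
H^{3}(X,\Q)=H^{2}(Y,\Q)^{-}\otimes H^{1}(E,\Q),
\end{equation}
where the superscript denotes the anti-invariant part.

\begin{thm}\label{converse}
There are Enriques threefolds $X$ such that $H^{3}(X,\Q)$ has complex
multiplication and $X$ is not the target of any rational theory.
\end{thm}
\pf
Let $F=\Q[t]/(t^{3}-4t+1)$. This cubic field has discriminant $229$, so
it is totally real and is not Galois over $\Q$. Let $K_{1}=F(\ii)$, and
choose $\xi\in F^{\times}$ positive at exactly one real place. The form
$\mathrm{Tr}_{K_{1}/\Q}(\xi a\bar b)$ on $K_{1}$ has signature $(2,4)$.
Let $\phi:K_{1}\to\C$ lie over the positive place, and let
$w\in K_{1}\otimes\C$ be an eigenvector of $K_{1}$ with character
$\phi$. Then $w\cdot w=0$ and $w\cdot\bar w>0$.

The lattice $H^{2}(Y,\Z)^{-}$ is $N=U\oplus U(2)\oplus E_{8}(-2)$, of
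signature $(2,10)$. By Horikawa's theorem (\cite{Ho}; see
\cite[Chapter VIII]{BHPV}), a line $\C w\subset N\otimes\C$ with
$w\cdot w=0$ and $w\cdot\bar w>0$ is $H^{2,0}(Y)$ for some marked pair
$(Y,\iota)$, provided that it is not orthogonal to a vector of square
$-2$ in $N$. The excluded hyperplanes form a locally finite family. By
the Hasse-Minkowski theorem, $K_{1}$ embeds isometrically in
$N\otimes\Q$, since it does so over $\R$ and the codimension is at least
$3$. As $SO(N\otimes\Q)$ is dense in $SO(N\otimes\R)$, we can choose the
embedding so that $w$ avoids the hyperplanes. We obtain $(Y,\iota)$ such
that $H^{2}(Y,\Q)^{-}$ is the sum of $K_{1}$ and a six-dimensional space
of classes of type $(1,1)$.

Take $E=\C/\Z[\ii]$. By (\ref{kunneth}), $H^{3}(X,\Q)$ is the sum of
$K_{1}\otimes\Q(\ii)$ and six copies of $H^{1}(E,\Q)(-1)$. On each
summand, $J$ lies in the complexification of a commutative $\Q$-algebra,
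namely $K_{1}\otimes\Q(\ii)$ or $\Q(\ii)$. So $H^{3}(X,\Q)$ has complex
multiplication by Lemma \ref{hodge}. The line $H^{3,0}(X)$ is the
eigenspace of a character of $K_{1}\otimes\Q(\ii)$ with image
$\phi(K_{1})$. Hence $K(X)=\phi(K_{1})$, and $K(X)\cap\R=\phi(F)$ is not
abelian. Now apply Theorem \ref{main}.
\epfv

\begin{rema}
{\rm Varying the embedding, and $E$ in its isogeny class, we obtain a
dense set of such threefolds, all with the same CM field. The Enriques
family is its own mirror \cite{FHSV}. Choosing both $X$ and $X^{\vee}$
in this set gives mirror pairs which satisfy the criterion of Gukov and
Vafa but do not come from a rational theory. We do not know whether the
conditions in Theorem \ref{main} are sufficient.}
\end{rema}

\section{Appendix: An example}

We determine the quantized charge structures in dimension one. The
example shows that (\ref{Q1}) alone does not give complex
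multiplication, and that (\ref{Q2}) gives exactly the known answer.

Let $\Gamma$ be an even positive definite lattice of rank $2$ and
determinant $n$. Let $V_{L}=V_{R}$ be the tensor product of the lattice
vertex operator algebra of $\Gamma$ with one complex free fermion, with
its standard $N=2$ structure. Then $d=1$, and $\D$ is the category of
modules for the lattice algebra. So $k=\Q$ and $\dim\D=n$. By Lemma
\ref{chiral}, $H=e_{0}H$. Thus $L_{x}=1$ and
$D_{x}=\omega_{0}\sqrt{n}\,P_{0}$.

Choose unit vectors $u\in H^{0,0}$ and $v\in H^{1,1}$, and put
$\alpha_{z}=zu+\bar zv$ for $z\in\C$. For $z_{0}\ne 0$ and $\im t>0$,
let
$$\Lambda=\{\alpha_{z}\mid z\in z_{0}(\Q+\Q t)\}.$$
Every Hodge structure of an elliptic curve arises in this way. Since
$\langle\alpha_{z},C\alpha_{w}\rangle=-2\im(\bar zw)$, condition
(\ref{Q1}) says only that $|z_{0}|^{2}\im t\in\Q$. It places no
restriction on $t$. On the other hand,
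$$\langle\alpha_{z}\otimes\alpha_{z'},
(C\otimes C)D_{x}(\alpha_{w}\otimes\alpha_{w'})\rangle
=-2\ii\,\omega_{0}\sqrt{n}\,\im(\bar z\bar z'ww').$$
So (\ref{Q2}) requires $\omega_{0}=\pm\ii$, and it requires that
$\sqrt{n}\,|z_{0}|^{4}\im t$ and $\sqrt{n}\,|z_{0}|^{4}\im(t^{2})$ be
rational. Together with (\ref{Q1}), this gives $\im t\in\sqrt{n}\,\Q$
and $\operatorname{Re}t\in\Q$. Conversely, if $t\in\Q(\sqrt{-n})$ and
(\ref{Q1}) holds, then $|z_{0}|^{4}\in\Q$ and (\ref{Q2}) holds. Hence
the charge structure $\Lambda$ is quantized if and only if
$t\in\Q(\sqrt{-n})$. This is the relation between the complex structure
and the number of primary fields found in \cite[Section 5]{GV}.

Finally we test (\ref{intro}) on the Gepner model of the Fermat quintic
\cite{G}. Each of its five minimal models contributes a Fibonacci
category, of dimension $(5+\sqrt5)/2$, and a pointed category of
dimension $5$. The extension by the spectral flow divides the total
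dimension by $25$. Thus
$$k=\Q(\sqrt5),\qquad\dim\D=125\left(\frac{5+\sqrt5}{2}\right)^{5}.$$
For $\zeta=e^{2\pi\ii/5}$ we have $(\zeta-\zeta^{-1})^{2}=-(5+\sqrt5)/2$.
So $k(\sqrt{-\dim\D})=\Q(\zeta)$, which is the CM field of the Fermat
quintic.

\begin{thebibliography}{KOW2}

\bibitem[AGV]{AGV}
R. Angius, S. Giaccari and R. Volpato, Topological defects in K3 sigma
models, arXiv:2402.08719.

\bibitem[AV]{AV}
R. Angius and R. Volpato, Hodge loci and complex multiplication via
generalized symmetries in Calabi-Yau sigma models, arXiv:2605.30418.

\bibitem[BBR]{BBR}
C. Bachas, I. Brunner and D. Roggenkamp, A worldsheet extension of
$O(d,d;\Z)$, {\em JHEP} {\bf 10} (2012), 039.

\bibitem[BFRS]{BFRS}
T. Barmeier, J. Fuchs, I. Runkel and C. Schweigert, Module categories
for permutation modular invariants, {\em Internat. Math. Res. Notices}
{\bf 2010} (2010), 3067--3100.

\bibitem[BHPV]{BHPV}
W. Barth, K. Hulek, C. Peters and A. Van de Ven, {\em Compact complex
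surfaces}, second edition, Springer, Berlin, 2004.

\bibitem[BDLR]{BDLR}
I. Brunner, M. R. Douglas, A. Lawrence and C. R\"{o}melsberger, D-branes
on the quintic, {\em JHEP} {\bf 08} (2000), 015.

\bibitem[C]{C}
J. L. Cardy, Boundary conditions, fusion rules and the Verlinde formula,
{\em Nucl. Phys.} {\bf B324} (1989), 581--596.

\bibitem[Ch]{Ch}
M. Chen, Complex multiplication, rationality and mirror symmetry for
abelian varieties, {\em J. Geom. Phys.} {\bf 58} (2008), 633--653.

\bibitem[CG]{CG}
A. Coste and T. Gannon, Remarks on Galois symmetry in rational conformal
field theories, {\em Phys. Lett.} {\bf B323} (1994), 316--321.

\bibitem[CKM]{CKM}
T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex
operator superalgebra extensions, {\em Memoirs Amer. Math. Soc.}
{\bf 295} (2024).

\bibitem[dBG]{dBG}
J. de Boer and J. Goeree, Markov traces and II$_{1}$ factors in
conformal field theory, {\em Comm. Math. Phys.} {\bf 139} (1991),
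267--304.

\bibitem[FHSV]{FHSV}
S. Ferrara, J. A. Harvey, A. Strominger and C. Vafa, Second-quantized
mirror symmetry, {\em Phys. Lett.} {\bf B361} (1995), 59--65.

\bibitem[FFRS]{FFRS}
J. Fr\"{o}hlich, J. Fuchs, I. Runkel and C. Schweigert, Duality and
defects in rational conformal field theory, {\em Nucl. Phys.} {\bf B763}
(2007), 354--430.

\bibitem[FRS]{FRS}
J. Fuchs, I. Runkel and C. Schweigert, TFT construction of RCFT
correlators I: Partition functions, {\em Nucl. Phys.} {\bf B646} (2002),
353--497.

\bibitem[G]{G}
D. Gepner, Space-time supersymmetry in compactified string theory and
superconformal models, {\em Nucl. Phys.} {\bf B296} (1988), 757--778.

\bibitem[GV]{GV}
S. Gukov and C. Vafa, Rational conformal field theories and complex
multiplication, {\em Comm. Math. Phys.} {\bf 246} (2004), 181--210.

\bibitem[Ha]{Ha}
D. K. Harrison, A Grothendieck ring of higher degree forms, {\em J.
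Algebra} {\bf 35} (1975), 123--138.

\bibitem[Ho]{Ho}
E. Horikawa, On the periods of Enriques surfaces, I, II, {\em Math.
Ann.} {\bf 234} (1978), 73--88, and {\bf 235} (1978), 217--246.

\bibitem[H]{H}
Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, {\em
Commun. Contemp. Math.} {\bf 10} (2008), 871--911.

\bibitem[HM1]{HM1}
Y.-Z. Huang and A. Milas, Intertwining operator superalgebras and vertex
tensor categories for superconformal algebras, I, {\em Commun. Contemp.
Math.} {\bf 4} (2002), 327--355.

\bibitem[HM2]{HM2}
Y.-Z. Huang and A. Milas, Intertwining operator superalgebras and vertex
tensor categories for superconformal algebras, II, {\em Trans. Amer.
Math. Soc.} {\bf 354} (2002), 363--385.

\bibitem[JKS]{JKS}
H. Jockers, P. Kuusela and M. Sarve, Hodge structures of complex
multiplication type from rational conformal field theories,
arXiv:2510.25708.

\bibitem[KOW1]{KOW1}
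A. Kidambi, M. Okada and T. Watari, Towards Hodge theoretic
characterizations of 2d rational SCFTs, arXiv:2205.10299.

\bibitem[KOW2]{KOW2}
A. Kidambi, M. Okada and T. Watari, Notes on characterizations of 2d
rational SCFTs: Algebraicity, mirror symmetry and complex
multiplication, arXiv:2408.00861.

\bibitem[LVW]{LVW}
W. Lerche, C. Vafa and N. P. Warner, Chiral rings in $N=2$
superconformal theories, {\em Nucl. Phys.} {\bf B324} (1989), 427--474.

\bibitem[Li]{Li}
H. Li, The physics superselection principle in vertex operator algebra
theory, {\em J. Algebra} {\bf 196} (1997), 436--457.

\bibitem[Mo]{Mo}
G. Moore, Arithmetic and attractors, hep-th/9807087.

\bibitem[MS]{MS}
G. Moore and N. Seiberg, Naturality in conformal field theory, {\em
Nucl. Phys.} {\bf B313} (1989), 16--40.

\bibitem[Mu]{Mu}
M. M\"{u}ger, On the structure of modular categories, {\em Proc. London
Math. Soc.} {\bf 87} (2003), 291--308.

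\bibitem[PZ]{PZ}
V. B. Petkova and J.-B. Zuber, Generalised twisted partition functions,
{\em Phys. Lett.} {\bf B504} (2001), 157--164.

\bibitem[Re]{Re}
A. Recknagel, Permutation branes, {\em JHEP} {\bf 04} (2003), 041.

\bibitem[W]{W}
K. Wendland, Moduli spaces of unitary conformal field theories, Ph.D.
thesis, Universit\"{a}t Bonn, 2000.

\end{thebibliography}
\end{document}
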